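\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\title{A short proof of the critical behaviour of percolation on preferential attachment graphs with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Gn}{\mathscr G_n}
\newcommand{\GNR}{\mathscr G_{\mathrm{NR}}}
\newcommand{\pto}{\overset{\mathbb P}{\longrightarrow}}
\newcommand{\dto}{\overset{d}{\longrightarrow}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\maketitle

\begin{abstract}
\noindent
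M\"orters and Sch\"atze recently found the size of the largest component in the inhomogeneous random graph of preferential attachment type with power-law exponent $\tau\in(2,3)$ and vanishing edge density, above, in and below a moving critical window. We give a short and self-contained proof of their full theorem. Following Sellke, we replace the random edges by one exponential threshold per vertex. The tiny giant and the Norros-Reittu limit in the critical window then both arise from a fixed point equation in one real variable. All the path counting that remains is done by a single bound on a matrix norm, which also settles the regimes below the window. The proof gives the constant in the size of the tiny giant in closed form, and shows that above the window the second largest component has size of order at most $\sqrt n$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

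\subsection{Background}

Scale-free random graphs with power-law exponent $\tau\in(2,3)$ typically keep a giant component under percolation with any fixed positive retention probability. To see a phase transition one lets this probability $p_n$ tend to zero with the graph size $n$, and the location of the transition then depends on the model. For the configuration model, Dhara, van der Hofstad and van Leeuwaarden~\cite{DHL} find it when $p_n$ has order $n^{(\tau-3)/(\tau-1)}$. For rank-one graphs without multiple edges, Bhamidi, Dhara and van der Hofstad~\cite{BDH} find it at order $n^{(\tau-3)/2}$, where a `tiny giant' appears. The barely supercritical phase of the Norros-Reittu model is treated by Dhara and van der Hofstad~\cite{DH}.
\smallskip

M\"orters and Sch\"atze~\cite{MS} discovered a third kind of behaviour in inhomogeneous random graphs of preferential attachment type. Their critical window lies at
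$$p_n\asymp n^{\frac{\tau-3}{2(\tau-1)}},$$
and they prove that
\begin{itemize}
\item above the window one component dominates, with size asymptotic to a constant multiple of $np_n^{(\tau-1)/(3-\tau)}$,
\item in the window the largest component size, divided by $\sqrt n$, converges in law to the maximal component weight of an infinite Norros-Reittu graph,
\item below the window the largest component is essentially a star, which for very small $p_n$ has bounded size.
\end{itemize}

Their proof, the only earlier one we know of, is organised around a core graph of early vertices joined by paths of length two. Above the window the core is analysed with the theory of Bollob\'as, Janson and Riordan~\cite{BJR}. The paths leading to it are classified by length and shape, and estimated by coupled recursions and the BK inequality. In the window a separate argument uses multivariate Poisson approximation and a bound on connection probabilities in the critical Durrett-Kesten graph.

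\subsection{Description of our results}

We prove the main theorem of~\cite{MS}, in all regimes and under the same hypotheses, without any of these tools. Our estimates use only first and second moments, and one argument serves both above and in the window. No result from the random graph literature is assumed.
\smallskip

Above the window the proof gives slightly more than is stated in~\cite{MS}. The constant in the size of the tiny giant is explicit, and all other components have size of order at most $\sqrt n$, however slowly $p_n$ tends to zero. Both additions are included in Theorem~\ref{main}.

\subsection{Overview of the proofs}

Our main device is the threshold construction of Sellke~\cite{Sel}, a standard route to the final size of an epidemic, see Scalia-Tomba~\cite{ST} and, for multitype epidemics and random graphs, Neal~\cite{Neal}. Every vertex receives an exponential threshold, and joins a growing cluster once the total rate of its potential edges to the cluster exceeds this threshold. For rank-one graphs these thresholds are the exponential clocks used to encode the multiplicative coalescent of Aldous~\cite{Ald}, see Limic~\cite{Lim} and Martin and R\'ath~\cite{MR}. Clancy~\cite{Cla} uses a related encoding for critical graphs of rank two, including nearly bipartite ones.
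\smallskip

The preferential attachment kernel does not have finite rank, but the construction still applies. The edge probabilities are proportional to $a_ib_j$ for $i<j$, with suitable weights $a_i,b_j$. They are bounded from above by the rank-two expression $a_ib_j+a_jb_i$, and from below by keeping only the edges between early and late vertices. Our main observation is that, when the edge density vanishes, both bounds lead to the same equation $F(x)=x$ for the $a$-weight of the cluster of the first $\ell$ vertices. Its smallest solution gives the size of this cluster, see Lemma~\ref{cluster}.

\subsubsection{Above the critical window.}

Here the number of relevant early vertices has order $m\to\infty$. We take $\ell=\lfloor\delta m\rfloor$, and $F$ is an explicit integral. A component with earliest vertex $i$ has no edge to $\{1,\dots,i-1\}$, so its size has an exponential tail, see Lemma~\ref{others}. This shows that for small $\delta$ almost all of the cluster is the component of vertex~$1$. Together with the norm bound described below it also gives uniqueness of the tiny giant.

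\subsubsection{In the critical window.}

Here $\ell$ is fixed and $F$ is a random series. The threshold construction for the infinite Norros-Reittu graph produces exactly the same series, and this identifies the limit, see Lemma~\ref{NR}.

\subsubsection{Below the critical window.}

Expected numbers of paths are controlled by the norm of the matrix of edge probabilities, an idea familiar from the study of susceptibility, see Janson and Riordan~\cite{JR}. For our graph the Hilbert-Schmidt norm suffices, see Lemma~\ref{paths}. Below the window it tends to zero, so that only degrees matter. In the other regimes it is small once the early vertices are removed.

\section{Statement of the results}

\subsection{Inhomogeneous graphs of preferential attachment type.}

Fix $\frac12<\gamma<1$ and write $[n]=\{1,\dots,n\}$. For a density $\beta>0$ let $\Gn$ be the inhomogeneous random graph on $[n]$ with kernel $\kappa(x,y)=\beta(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1}$. This means that edges are present independently, with probabilities $p_{ij}=\frac1n\kappa(\frac in,\frac jn)\wedge1$. Our densities tend to zero, so we may assume $\beta<1$, and then
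\begin{equation}\label{pij}
p_{ij}=p_{ji}=\beta\, i^{-\gamma}j^{\gamma-1}\le\beta\qquad\text{for }1\le i<j\le n.
\end{equation}
We set $p_{ii}=0$. The power-law exponent is $\tau=1+1/\gamma$. Percolation just multiplies $\beta$ by the retention probability, so the result is stated for a density $\beta=\beta(n)$.

\subsection{The main result: Behaviour around the critical window.}

Let $\#C_1(\Gn)$ and $\#C_2(\Gn)$ be the sizes of the largest and second largest component. We write $X_n=O_{\PP}(c_n)$ if $X_n/c_n$ is bounded in probability.

\begin{theorem}[cf.\ {\cite[Theorem 1]{MS}}]\label{main}
Suppose that $\frac12<\gamma<1$ and $\beta=\beta(n)\to0$.
\begin{enumerate}
\item[(I)] \emph{Tiny giant regime}: If $\beta n^{\gamma-\frac12}\to\infty$, then
$$\frac{\#C_1(\Gn)}{n\beta^{\frac1{2\gamma-1}}}\pto\theta:=\frac1\gamma\bigg(\frac{\Gamma(2-\frac1\gamma)^\gamma}{(1-\gamma)^\gamma(2\gamma-1)^{1-\gamma}}\bigg)^{\frac1{2\gamma-1}}
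\quad\text{and}\quad
\frac{\#C_2(\Gn)}{n\beta^{\frac1{2\gamma-1}}}\pto0.$$
In fact, $\#C_2(\Gn)=O_{\PP}(\sqrt n)$.

\item[(II)] \emph{Critical window}: Let $\beta n^{\gamma-\frac12}\to\varphi\in(0,\infty)$. Form the graph $\GNR$ on $\mathbb N$ by joining distinct vertices $i,j$ by independent Poisson numbers of edges with means $\frac{\varphi^2}{2\gamma-1}(ij)^{-\gamma}$, and let $\mathcal C(i)$ be its component containing $i$. Then
$$\frac{\#C_1(\Gn)}{\sqrt n}\dto\varphi\,\sup_{i\in\mathbb N}\sum_{j\in\mathcal C(i)}\frac1\gamma\,j^{-\gamma},$$
and the limit is almost surely finite.

\item[(III)] \emph{Star component regime}: If $\beta n^{\gamma-\frac12}\to0$ and $\beta n^\gamma\to\infty$, then
$$\frac{\#C_1(\Gn)}{\beta n^\gamma}\pto\frac1\gamma.$$

\item[(IV)] \emph{Bounded component regime}:
\begin{itemize}
\item[(i)] The sequence $(\#C_1(\Gn))_{n\in\mathbb N}$ is tight if $\beta n^\gamma\to c\in(0,\infty)$.
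\item[(ii)] $\PP(\#C_1(\Gn)=2)\to1$ if $\beta n^\gamma\to0$ and $\beta n\to\infty$.
\item[(iii)] $\PP(\#C_1(\Gn)=1)\to1$ if $\beta n\to0$.
\end{itemize}
\end{enumerate}
\end{theorem}

\noindent\emph{Remarks:}
\begin{itemize}[leftmargin=8mm]
\item[(i)] Apart from the value of $\theta$ and the bound $O_{\PP}(\sqrt n)$, the statement is due to M\"orters and Sch\"atze. Their definition of tightness also asks for a lower bound, which holds here because $\#C_1(\Gn)\ge1$.
\item[(ii)] The factor $\Gamma(2-\frac1\gamma)=\Gamma(3-\tau)$ comes from the same integral as in the barely supercritical Norros-Reittu graph, see~\cite{DH}.
\end{itemize}

\section{Proofs}

Let $C(i)$ be the component of $i$ in $\Gn$. We call $C[\ell]:=C(1)\cup\dots\cup C(\ell)$ the \emph{cluster} of $[\ell]$, and put $C[0]=\emptyset$. Then
$$Z_i:=\#C[i]-\#C[i-1]$$
is the size of the component with smallest vertex $i$, or zero if there is none. Let $L_k$ be the size of the largest component of the graph induced on $\{k,\dots,n\}$. As $Z_i\le L_k$ for $i\ge k$, we have
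\begin{equation}\label{split}
\max_{i<k}Z_i\le\#C_1(\Gn)\le\max_{i<k}Z_i+L_k .
\end{equation}
The following lemma contains all the path counting we need.

\begin{lemma}\label{paths}
For $k\in[n]$ let $\eta_k:=\frac2{2\gamma-1}\,\beta\,(n/k)^{\gamma-\frac12}$.
\begin{itemize}
\item[(a)] If $\eta_k\le\frac12$, then $\PP(L_k\ge t+2)\le2n\eta_k^2/t^2$ for all $t>0$.
\item[(b)] If $\eta_1\le\frac12$, then $\EE[\#C(i)-1-\deg(i)]\le2\sqrt n\,\eta_1^2$ for all $i\in[n]$.
\end{itemize}
\end{lemma}

\begin{proof}
The Euclidean operator norm of $P=(p_{ij})_{k\le i,j\le n}$ satisfies
$$\|P\|^2\le\sum_{i,j=k}^np_{ij}^2\le2\beta^2\sum_{i\ge k}i^{-2\gamma}\sum_{j\le n}j^{2\gamma-2}\le2\beta^2\,\frac{2\gamma\,k^{1-2\gamma}}{2\gamma-1}\,\frac{n^{2\gamma-1}}{2\gamma-1}\le\eta_k^2 .$$
The expected number of self-avoiding paths of length $l$ from $i$ to $j$ within $\{k,\dots,n\}$ is at most $(P^l)_{ij}$. A spanning tree of a component of size $L$ has $L(L-1)-2(L-1)$ ordered pairs of vertices at tree distance at least two. Hence, with $\mathbf 1$ the all-ones vector,
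$$\EE[(L_k-1)(L_k-2)]\le\sum_{l\ge2}\langle\mathbf 1,P^l\mathbf 1\rangle\le n\sum_{l\ge2}\eta_k^l\le2n\eta_k^2,$$
and Markov's inequality gives (a). For (b) take $k=1$. The expected number of vertices of $C(i)$ at distance at least two from $i$ is at most $\sum_{l\ge2}(P^l\mathbf 1)_i\le\sqrt n\sum_{l\ge2}\eta_1^l$.
\end{proof}

Note that $\sqrt n\,\eta_k=\frac2{2\gamma-1}\beta n^\gamma k^{\frac12-\gamma}$. In regimes (II) and (III) we have $\beta n^\gamma\to\infty$, and $\eta_k\le\frac12$ for all large $k$ uniformly in $n$. In these two regimes part (a) therefore gives
\begin{equation}\label{late}
\lim_{k\to\infty}\limsup_{n\to\infty}\PP\big(L_k>\varepsilon\beta n^\gamma\big)=0\qquad\text{for every }\varepsilon>0.
\end{equation}

\subsection{The cluster of the early vertices}

We start with Sellke's construction, in a form valid for any finite graph with independent edges. Throughout, $T_1,T_2,\dots$ are independent exponential random variables with mean one. The same sequence is used for all $n$.

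\begin{definition}\label{closed}
Given rates $q_{ij}=q_{ji}\in[0,\infty)$ for $i,j\in[n]$, put $q_i(S):=\sum_{j\in S}q_{ij}$. A set $S\subseteq[n]$ is \emph{closed} if
$$T_i\ge q_i(S)\qquad\text{for all }i\in[n]\setminus S.$$
For $\ell\in[n]$ let $K_\ell$ be the smallest closed set containing $[\ell]$.
\end{definition}

The set $K_\ell$ exists because $[n]$ is closed and, as $q_i(S)$ increases with $S$, intersections of closed sets are closed.

\begin{lemma}\label{sellke}
Consider the graph on $[n]$ whose edges are present independently with probabilities $1-e^{-q_{ij}}$. The clusters of $[1],\dots,[n]$ in this graph have the same joint law as $K_1,\dots,K_n$.
\end{lemma}

\begin{proof}
We run two versions of an exploration, each with a set $R$ of reached vertices and a subset $U\subseteq R$ of used vertices, both initially empty. A step goes as follows. If $U=R$, first add the smallest unreached vertex to $R$. Then add the smallest $j\in R\setminus U$ to $U$. Finally, add to $R$ every $i\notin R$ which is adjacent to $j$ (first version), or which satisfies $T_i<q_i(U)$ (second version).

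Given the past, the last operation adds the vertices $i\notin R$ independently with probabilities $1-e^{-q_{ij}}$. In the first version this holds because the pairs $\{i,j\}$ have not been examined before. In the second it follows from lack of memory, since all that is known about these thresholds is that $T_i\ge q_i(U\setminus\{j\})$. So the two explorations have the same law.

Now look at the first step after which $U=R\supseteq[\ell]$. Up to then the exploration has been started or restarted only at vertices of $[\ell]$. In the first version $R$ is therefore the cluster of $[\ell]$. In the second, $R$ is closed, and by induction over the steps it lies in every closed set containing $[\ell]$. Thus $R=K_\ell$.
\end{proof}

We apply this to $\Gn$, with $q_{ij}=-\log(1-p_{ij})$. For the rest of this subsection we treat regimes (I) and (II) together, with the following parameters.
\begin{itemize}
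\item In regime (I) let $m=n\beta^{\frac2{2\gamma-1}}$, which tends to infinity. Let $\ell=\lfloor\delta m\rfloor$ for a fixed $\delta>0$, and put $\varphi=1$.
\item In regime (II) let $m=1$ and let $\ell\in\mathbb N$ be fixed.
\end{itemize}
In both cases
\begin{equation}\label{scales}
\beta\,(n/m)^{\gamma-\frac12}\to\varphi,\qquad n/m\to\infty,\qquad \ell\asymp m .
\end{equation}
We set
$$\lambda:=\frac{\varphi^2}{2\gamma-1},\qquad N:=\beta n^\gamma m^{1-\gamma}\sim\varphi\sqrt{mn},\qquad r:=\lfloor\sqrt{mn}\rfloor .$$
Here $N$ will be the order of the cluster size. The index $r$ separates early from late vertices, and all that matters about it is that $m\ll r\ll n$. Define the weights
$$a_i:=\Big(\frac mi\Big)^\gamma,\qquad b_i:=\beta\Big(\frac mi\Big)^{1-\gamma},\qquad a(S):=\frac1m\sum_{i\in S}a_i,\qquad b(S):=\frac1m\sum_{i\in S}b_i .$$
By \eqref{pij} we have $p_{ij}=a_ib_j/m$ for $i<j$, and $p_{ij}\le q_{ij}\le p_{ij}/(1-\beta)$. Therefore
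\begin{equation}\label{sandwich}
q_i(S)\le\frac{a_i\,b(S)+b_i\,a(S)}{1-\beta}
\qquad\text{and}\qquad
q_i(S)\ge\begin{cases}a_i\,b(S\setminus[r])&\text{if }i\le r,\\ b_i\,a(S\cap[r])&\text{if }i>r.\end{cases}
\end{equation}
We shall see that early vertices of total $a$-weight $x$ attract late vertices of total $b$-weight about $\lambda x$. These attract early vertices which, together with $[\ell]$, have $a$-weight about
\begin{equation}\label{F}
F(x):=\begin{cases}
\displaystyle\int_0^\delta t^{-\gamma}\,dt+\int_\delta^\infty t^{-\gamma}\big(1-e^{-\lambda xt^{-\gamma}}\big)\,dt&\text{in regime (I)},\\[4mm]
\displaystyle\sum_{i\le\ell}i^{-\gamma}+\sum_{i>\ell}i^{-\gamma}\,\mathbbm 1_{\{T_i<\lambda xi^{-\gamma}\}}&\text{in regime (II)}.
\end{cases}
\end{equation}
The function $F$ is nondecreasing and left-continuous on $[0,\infty)$, with $F(0)>0$. It is almost surely finite, because $2\gamma>1$ implies $\EE F(x)<\infty$. Let
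$$\xi:=\inf\{x\ge0\colon F(x)\le x\},\qquad \xi^+:=\inf\{x\ge0\colon F(x)<x\}.$$
We first check that $F$ crosses the diagonal as soon as it meets it.

\begin{lemma}\label{cross}
Almost surely, $0<\xi=\xi^+<\infty$ and $F(\xi)=\xi$.
\end{lemma}

\begin{proof}
Using $1-e^{-u}\le 1\wedge u$ and dominated convergence we get $\EE F(x)/x\to0$ as $x\to\infty$. Hence $\xi\le\xi^+<\infty$ almost surely. If $F(x)\le x$, then $F(\xi)\le F(x)\le x$, so that $0<F(\xi)\le\xi$. For $x<\xi$ we have $F(\xi)\ge F(x)>x$, and thus $F(\xi)=\xi$.

In regime (I) the function $F$ is concave with $F(0)>0$. So $F(x)/x$ is strictly decreasing, and $\xi^+=\xi$.

In regime (II) fix $h>0$ and $i>\ell$. The $i$th summand contributes to $F(\xi+h)-F(\xi)$ exactly if $\xi\le T_ii^\gamma/\lambda<\xi+h$. Let $\xi^{(i)}$ be defined like $\xi$ but with this summand deleted, so that it is independent of $T_i$. If the summand contributes, then it vanishes on $[0,\xi]$, whence $\xi^{(i)}=\xi$. It therefore contributes with probability at most
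$$\PP\big(\xi^{(i)}\le T_ii^\gamma/\lambda<\xi^{(i)}+h\big)\le\lambda hi^{-\gamma}.$$
As $\xi^+>\xi+h$ implies $F(\xi+h)-F(\xi)\ge h$, we obtain
$$\PP(\xi^+>\xi+h)\le\frac1h\,\EE\big[h\wedge\big(F(\xi+h)-F(\xi)\big)\big]\le\lambda\sum_{i\ge1}i^{-\gamma}\,(h\wedge i^{-\gamma}).$$
The right-hand side tends to zero as $h\downarrow0$, by dominated convergence.
\end{proof}

We compare $K_\ell$ with three sets to which vertices belong independently. For $x,y>0$ let
\begin{align*}
A_x&:=[\ell]\cup\{i\le r\colon T_i<\lambda xa_i\},\qquad B_y:=\{r<i\le n\colon T_i<yb_i\},\\
D_{x,y}&:=[\ell]\cup\{i\le n\colon T_i<\lambda xa_i+yb_i\}.
\end{align*}
We take $n$ so large that $\ell\le r$. Note that $A_x\cup B_y\subseteq D_{x,y}$.

\begin{lemma}\label{lln}
For fixed $x,y>0$ we have, in probability,
$$a(A_x),\ a(D_{x,y})\to F(x),\qquad b(B_y),\ b(D_{x,y})\to\lambda y,\qquad \frac{\#B_y}N,\ \frac{\#D_{x,y}}N\to\frac y\gamma .$$
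\end{lemma}

\begin{proof}
In regime (II), $a(A_x)$ is the $r$th partial sum of the series $F(x)$. In regime (I) write $F(x)=\int_0^\infty g(t)\,dt$, with $g$ the decreasing integrand in \eqref{F}. Then $\EE\,a(A_x)=\frac1m\sum_{i\le r}g(i/m)\to F(x)$, and the variance is at most $m^{-2}\sum_ia_i^2=O(m^{2\gamma-2})\to0$.

For $i>r$ we have $b_i\le\beta$, so that $\PP(i\in B_y)\sim yb_i$ uniformly in $i$. By \eqref{scales},
$$\EE\,\#B_y\sim y\sum_{r<i\le n}b_i\sim\frac{yN}\gamma,\qquad
\EE\,b(B_y)\sim\frac ym\sum_{r<i\le n}b_i^2\sim\frac{y\beta^2}{2\gamma-1}\Big(\frac nm\Big)^{2\gamma-1}\to\lambda y .$$
The variances are at most $\EE\,\#B_y=o(N^2)$ and $\frac\beta m\,\EE\,b(B_y)=o(1)$, respectively. Chebyshev's inequality now gives the claims for $A_x$ and $B_y$.

To pass to $D=D_{x,y}$ we use that the two weight sequences are almost orthogonal. Indeed, $n/\ell\asymp\beta^{-2/(2\gamma-1)}$ by \eqref{scales}, and hence
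$$\rho:=\frac1m\sum_{\ell<i\le n}a_ib_i=\sum_{\ell<i\le n}\frac\beta i\le\beta\log\frac n\ell\to0 .$$
As the density of $T_i$ is bounded by one,
\begin{align*}
\EE\,a(D\setminus A_x)&\le y\rho+\frac{\lambda x}m\sum_{i>r}a_i^2=O\big(\rho+(m/r)^{2\gamma-1}\big),\\
\EE\,b(D\setminus B_y)&\le b([\ell])+\lambda x\rho+\frac ym\sum_{i\le r}b_i^2=O\big(\beta+\rho+(r/n)^{2\gamma-1}\big),\\
\frac1N\,\EE\,\#(D\setminus B_y)&\le\frac1N\Big(\ell+\lambda x\sum_{i\le n}a_i+y\sum_{i\le r}b_i\Big)=O\big((m/n)^{\gamma-\frac12}+(r/n)^\gamma\big).
\end{align*}
All three bounds tend to zero, and Markov's inequality completes the proof.
\end{proof}

The next lemma is the main step, both above and in the critical window.

\begin{lemma}\label{cluster}
In regimes (I) and (II) we have $\ \#K_\ell/N\pto\xi/\gamma$.
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which, almost surely, the limits of Lemma~\ref{lln} hold for all rational $x,y>0$. It suffices to prove almost sure convergence along such a subsequence, so the rest of the argument is deterministic.

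For the upper bound take any $z$ with $F(z)<z$, and rationals $x,y$ with $F(z)<y<x<z$. Then $a(D_{x,y})\to F(x)<y$ and $b(D_{x,y})\to\lambda y<\lambda x$. For large $n$ the first part of \eqref{sandwich} gives
$$q_i(D_{x,y})\le\lambda xa_i+yb_i\qquad\text{for all }i\in[n].$$
So $D_{x,y}$ is closed and hence contains $K_\ell$. It follows that $\limsup\#K_\ell/N\le y/\gamma<z/\gamma$. The infimum over all such $z$ is $\xi^+$, which equals $\xi$ by Lemma~\ref{cross}.

For the lower bound let $z:=\liminf a(K_\ell\cap[r])$, so that $z\ge\lim a([\ell])=F(0)>0$. Take rationals $0<x<y<z$ and let $n$ be large. The second part of \eqref{sandwich} gives $q_i(K_\ell)\ge yb_i$ for all $i>r$. As $K_\ell$ is closed, this forces $B_y\subseteq K_\ell$. Consequently $q_i(K_\ell)\ge a_i\,b(B_y)\ge\lambda xa_i$ for all $i\le r$, which forces $A_x\subseteq K_\ell\cap[r]$. The two inclusions yield
$$\liminf\frac{\#K_\ell}N\ge\frac y\gamma\qquad\text{and}\qquad z\ge F(x).$$
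Now let $x,y\uparrow z$. By left-continuity, either $z=\infty$ or $F(z)\le z$. In both cases $z\ge\xi$, and therefore $\liminf\#K_\ell/N\ge\xi/\gamma$.
\end{proof}

\subsection{Above the critical window}

In regime (I) we have $\beta=(m/n)^{\gamma-\frac12}$ and $N=\sqrt{mn}=n\beta^{\frac1{2\gamma-1}}$. We first show that the components which miss vertex $1$ are small.

\begin{lemma}\label{others}
For $2\le k\le n$ we have
$$\sum_{i=2}^k\EE Z_i\le\frac2\gamma\,N\Big(\frac km\Big)^\gamma\qquad\text{and}\qquad\sum_{i=2}^k\EE Z_i^2\le\frac8{2\gamma-1}\,n\Big(\frac km\Big)^{2\gamma-1}.$$
\end{lemma}

\begin{proof}
Let $i\ge2$ and condition on the graph induced on $\{i,\dots,n\}$. The event $\{Z_i>s\}$ requires the component of $i$ in this graph to have more than $s$ vertices, none of them adjacent to $[i-1]$. This rules out at least $si/2$ potential edges. They are independent of the conditioning, and each is present with probability at least $\beta i^{-\gamma}n^{\gamma-1}$. Hence, for all $s>0$,
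$$\PP(Z_i>s)\le e^{-s/\sigma_i},\qquad\text{where }\ \sigma_i:=\frac2\beta\Big(\frac ni\Big)^{1-\gamma}=2Nm^{-\gamma}i^{\gamma-1}.$$
Thus $\EE Z_i\le\sigma_i$ and $\EE Z_i^2\le2\sigma_i^2$. Summing over $i$ gives both claims.
\end{proof}

Next we find the constant $\theta$. Write $\xi(\delta)$ for $\xi$, which is deterministic in this regime.

\begin{lemma}\label{theta}
We have $\xi(\delta)\to\gamma\theta$ as $\delta\downarrow0$.
\end{lemma}

\begin{proof}
Substituting $u=\lambda xt^{-\gamma}$ and integrating by parts,
$$F_0(x):=\int_0^\infty t^{-\gamma}\big(1-e^{-\lambda xt^{-\gamma}}\big)\,dt=\frac{(\lambda x)^{\frac{1-\gamma}\gamma}}\gamma\int_0^\infty\frac{1-e^{-u}}{u^{1/\gamma}}\,du=\frac{\Gamma(2-\frac1\gamma)}{1-\gamma}\,(\lambda x)^{\frac{1-\gamma}\gamma}.$$
Here $\lambda=\frac1{2\gamma-1}$ and $0<\frac{1-\gamma}\gamma<1$. So $x-F_0(x)$ is negative on $(0,\gamma\theta)$, vanishes at $\gamma\theta$, and is strictly increasing from there on. The claim follows because $\xi=\xi(\delta)$ is positive and
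$$0\le F(\xi)-F_0(\xi)=\xi-F_0(\xi)\le\frac{\delta^{1-\gamma}}{1-\gamma}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(I)]
We have $\#C(1)=\#C[\ell]-\sum_{i=2}^\ell Z_i$. By Lemmas~\ref{sellke} and~\ref{cluster}, $\#C[\ell]/N\to\xi(\delta)/\gamma$ in probability. By Lemma~\ref{others} the subtracted sum has mean at most $\frac2\gamma\delta^\gamma N$. Letting $\delta\downarrow0$, Markov's inequality and Lemma~\ref{theta} give
$$\#C(1)/N\pto\theta .$$
Now take $k=\lceil\mu m\rceil$, with the constant $\mu$ so large that $\eta_k\le\frac2{2\gamma-1}\mu^{\frac12-\gamma}\le\frac12$. By Lemmas~\ref{paths}\,(a) and~\ref{others}, the largest size of a component other than $C(1)$ is
$$\max_{i\ge2}Z_i\le\Big(\sum_{i=2}^kZ_i^2\Big)^{1/2}+L_k=O_{\PP}(\sqrt n).$$
Since $\sqrt n=o(N)$, the component $C(1)$ is the largest with high probability, and all assertions of (I) follow.
\end{proof}

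\subsection{In the critical window}

In regime (II) we have $N=\beta n^\gamma\sim\varphi\sqrt n$ and $a(S)=\sum_{i\in S}i^{-\gamma}$, a formula we also use for infinite sets. Write $\xi_\ell$ for $\xi$ to show its dependence on $\ell$. Let
$$W_\ell:=a\big(\mathcal C(1)\cup\dots\cup\mathcal C(\ell)\big),\qquad W_0:=0,$$
be the weight of the cluster of $[\ell]$ in $\GNR$.

\begin{lemma}\label{NR}
For every $k$, the vectors $(\xi_1,\dots,\xi_k)$ and $(W_1,\dots,W_k)$ have the same law.
\end{lemma}

\begin{proof}
For $M\ge k$ let $K_\ell^M$ be the sets of Definition~\ref{closed} for the vertex set $[M]$ and the rates $\lambda(ij)^{-\gamma}$. Thus $S\subseteq[M]$ is closed if $T_i\ge\lambda a(S)i^{-\gamma}$ for all $i\in[M]\setminus S$. By Lemma~\ref{sellke}, $(a(K_\ell^M))_{\ell\le k}$ is distributed like the vector of cluster weights in the restriction of $\GNR$ to $[M]$, and this vector increases to $(W_\ell)_{\ell\le k}$ as $M\to\infty$. The sets $K_\ell^M$ increase with $M$ too, because $K_\ell^{M+1}\cap[M]$ is closed in $[M]$. It remains to show that $w:=\lim_Ma(K_\ell^M)$ equals $\xi_\ell$.

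The set $[\ell]\cup\{i\le M\colon T_i<\lambda\xi_\ell i^{-\gamma}\}$ has weight at most $F(\xi_\ell)=\xi_\ell$, so it is closed. Hence $w\le\xi_\ell$. Conversely, if $T_i<\lambda wi^{-\gamma}$, then for large $M$ we have $T_i<\lambda a(K_\ell^M)i^{-\gamma}$ and so $i\in K_\ell^M$. Hence $F(w)\le w$, which gives $w\ge\xi_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(II)]
Fix $k\ge2$. The convergence in Lemma~\ref{cluster} is in probability, so it holds jointly for $\ell\le k$. With Lemmas~\ref{sellke} and~\ref{NR} we get $(\#C[\ell]/N)_{\ell\le k}\to(W_\ell/\gamma)_{\ell\le k}$ in distribution. Taking differences,
$$\frac1N\max_{i<k}Z_i\dto\frac1\gamma\max_{i<k}\,(W_i-W_{i-1})=\frac1\gamma\max_{i<k}a(\mathcal C(i)).$$
As $k\to\infty$ the right-hand side increases to $\frac1\gamma\sup_ia(\mathcal C(i))$. By \eqref{split} and \eqref{late} it follows that
$$\frac{\#C_1(\Gn)}N\dto\frac1\gamma\sup_{i\in\mathbb N}a(\mathcal C(i))$$
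as random variables in $[0,\infty]$. For one sufficiently large $k$, both terms on the right of \eqref{split} are $O_{\PP}(N)$, the first by the above and the second by Lemma~\ref{paths}\,(a). So the limit is almost surely finite. As $N\sim\varphi\sqrt n$, this proves (II).
\end{proof}

\subsection{Below the critical window}

In the remaining regimes $\eta_1\to0$, so Lemma~\ref{paths} applies to the whole graph.

\begin{proof}[Proof of Theorem~\ref{main}\,(III)]
For fixed $i$, the degree of $i$ is a sum of independent indicators with mean $\sum_jp_{ij}\sim\frac1\gamma\beta n^\gamma i^{-\gamma}\to\infty$. By Chebyshev's inequality its ratio to this mean tends to one in probability. By Lemma~\ref{paths}\,(b), the nonnegative variable $\#C(i)-1-\deg(i)$ has mean $O(\eta_1\beta n^\gamma)=o(\beta n^\gamma)$. Therefore
$$\frac{\#C(i)}{\beta n^\gamma}\pto\frac1\gamma\,i^{-\gamma}.$$
Hence, for every $k\ge2$, the variable $\max_{i<k}Z_i=\max_{i<k}\#C(i)$, divided by $\beta n^\gamma$, tends to $1/\gamma$ in probability. The claim follows from \eqref{split} and \eqref{late}.
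\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(IV)]
For all large $n$ and all $t>0$, Lemma~\ref{paths}\,(a) with $k=1$ reads
$$\PP\big(\#C_1(\Gn)\ge t+2\big)\le\frac8{(2\gamma-1)^2}\,\frac{(\beta n^\gamma)^2}{t^2}.$$
This proves (i). With $t=1$ it also shows that $\#C_1(\Gn)\le2$ with high probability if $\beta n^\gamma\to0$. As $p_{ij}\ge\beta/n$ for $i\ne j$, the probability that there is no edge is at most $e^{-\beta(n-1)/2}$, and (ii) follows. Finally, the expected number of edges is
$$\beta\sum_{j\le n}j^{\gamma-1}\sum_{i<j}i^{-\gamma}\le\frac{\beta n}{1-\gamma},$$
which gives (iii).
\end{proof}

\end{document}
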